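\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prg}[thm]{}

\newcommand{\w}{\widetilde}
\newcommand{\wi}{\widehat}
\newcommand{\ma}{\mathcal}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\tW}{\mathbf{W}}
\newcommand{\tZ}{\mathbf{Z}}
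\newcommand{\tS}{\mathbf{S}}
\newcommand{\tN}{\mathbf{N}}

\title[Fano $4$-folds with $\rho\geq 6$ fibered over a $3$-fold]{Fano $4$-folds of Picard number at least six with a rational fibration onto a $3$-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the smooth complex Fano $4$-folds $X$ with Picard number $\rho_X\geq 6$ that have a rational contraction onto a $3$-fold. Casagrande and Secci proved that such an $X$ is a product of surfaces when $\rho_X>9$, and described it in part when $\rho_X\geq 7$. We show that, apart from products of surfaces and the known Fano $4$-folds with Lefschetz defect $3$, there are exactly $15$ families. Four of them have $\rho_X=6$.

We also show that if $\rho_X=5$, the Lefschetz defect is at most $1$, and the contraction is elementary, then $X$ belongs to one of two families. The main step is to prove that the base is, up to flops, a blow-up of $\pr^3$ at points.
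\end{abstract}
\maketitle

\section{Introduction}
\noindent Let $X$ be a smooth complex Fano $4$-fold with Picard number $\rho_X$. A \emph{rational contraction} $X\dasharrow Y$ is a sequence of flips followed by a surjective morphism with connected fibers onto a normal projective variety. It is \emph{elementary} if $\rho_X-\rho_Y=1$. Our starting point is a theorem of Casagrande and Secci.

\begin{thm}[\cite{CS}, Th.~1.3, 1.10, 1.11]\label{old}
Suppose that $X$ has a rational contraction onto a $3$-fold and is not a product of surfaces. Then $\rho_X\leq 9$. If $\rho_X\geq 7$, then either $X$ has an elementary rational contraction onto a $3$-fold, or $X$ is obtained from a blow-up of $\pr^4$ at points by flips and by the blow-up of a cubic surface or of a sextic K3 surface.
\end{thm}

Casagrande \cite{C25} later proved the bound $\rho_X\leq 9$ for all Fano $4$-folds that are not products of surfaces, and Secci \cite{S} constructed new examples with $\rho_X=7,8,9$. These papers do not classify the elementary case, nor the case $\rho_X=6$. At the other end of the range, Pastorino \cite{P} has studied the $\pr^1$-bundles on $\pr^3$ that become Fano after flips.

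\medskip

\noindent{\bf Classification for $\rho\geq 6$.}
If $\wi X$ is obtained from a smooth Fano $4$-fold $X$ by flips, we call $X$ the \emph{Fano model} of $\wi X$. We say that $X$ is of type $\tW_r$, $\tZ_r$, $\tS_r$ or $\tN_r$ if it is the Fano model of the blow-up of, respectively:
\begin{enumerate}
\item[$\tW_r$:] $\pr^4$ at $r+1$ points;
\item[$\tZ_r$:] a smooth divisor of degree $(1,1)$ in $\pr^2\times\pr^3$, along $r$ one-dimensional fibers of its projection to $\pr^3$;
\item[$\tS_r$:] $\pr^4$ at $r+1$ smooth points of a surface $A$, and then along the transform of $A$, where $A$ is a cubic scroll or a cone over a twisted cubic;
\item[$\tN_r$:] a cubic $4$-fold at $r+2$ double points.
\end{enumerate}
The \emph{Lefschetz defect} $\delta_X$ is the largest codimension in $\N(X)$ of the subspace $\N(D,X)$ spanned by the curves in a prime divisor $D$. If $\delta_X\geq 4$, then $X$ is a product of surfaces \cite{C12}. The case $\delta_X=3$ is classified in \cite{CRS}. For $\rho_X\geq 6$ it consists of products of surfaces and of nine further families, which have $\rho_X=6$ and a contraction onto a $3$-fold.

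\begin{thm}\label{main}
Let $X$ be a smooth Fano $4$-fold with $\rho_X\geq 6$, not a product of surfaces. Then $X$ has a rational contraction onto a $3$-fold if and only if either $\delta_X=3$, or $X$ is of one of the types
$$\tW_4,\tW_5,\tW_6,\tW_7,\quad \tZ_4,\tZ_5,\tZ_6,\quad \tS_3,\tS_4,\tS_5,\tS_6,\quad \tN_3,\tN_4,\tN_5,\tN_6.$$
Each of these $15$ types occurs and is a single deformation family.
\end{thm}

The families are distinguished by the invariants in Table \ref{tab}. For $\rho_X=6$ they are the toric $4$-fold $\tW_4$ and the three families $\tZ_4$, $\tS_3$, $\tN_3$ constructed in \cite[\S7]{CS}. The theorem says that there are no others.

\begin{table}[h]
$\begin{array}{|c|c|l|l|c|}
\hline
\text{type} & \rho_X & r & K_X^4 & h^0(-K_X)\\ \hline\hline
\tW_r & r+2 & 3,4,5,6,7 & 307,\ 230,\ 154,\ 80,\ 13 & 111-15r\\ \hline
\tZ_r & r+2 & 3,4,5,6 & 243,\ 182,\ 122,\ 64 & 90-12r\\ \hline
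\tS_r & r+3 & 3,4,5,6 & 165,\ 121,\ 78,\ 37 & 66-9r\\ \hline
\tN_r & r+3 & 3,4,5,6 & 93,\ 66,\ 40,\ 16 & 43-6r\\ \hline
\end{array}$
\medskip
\caption{The four series, for $r\geq 3$}\label{tab}
\end{table}

To make the list exact we also settle the existence of $\tZ_r$, $\tS_r$ and $\tN_r$ for $r\geq 5$. The existence of $\tN_5$ and $\tN_6$ corrects the restriction $\rho_X=7$ in \cite[Th.~1.11$(ii)$]{CS}; see Rem.~\ref{correction}.

\medskip

\noindent{\bf Picard number five.}
In the elementary case the classification goes one step further.

\begin{thm}\label{five}
Let $X$ be a smooth Fano $4$-fold with $\rho_X=5$ and $\delta_X\leq 1$, having an elementary rational contraction onto a $3$-fold. Then $X$ is of type $\tW_3$ or $\tZ_3$.
\end{thm}

The products of $\pr^1$ with Fano $3$-folds show that the condition on $\delta_X$ is needed. We do not classify the non-elementary case with $\rho_X=5$. Other constructions appear there, such as the divisor of degree $(1,1,1,1,1)$ in $(\pr^1)^5$.

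\medskip

\noindent{\bf The base of the fibration.}
Every rational contraction onto a $3$-fold can be replaced by a \emph{special} one (see \ref{setting}). The two theorems above rest on the following statement.

\begin{thm}\label{base}
Let $X$ be a smooth Fano $4$-fold with $\delta_X\leq 1$, and $X\dasharrow Y$ a special rational contraction with $\dim Y=3$ and $\rho_Y=r+1\geq 4$. Then the contraction has a rational section, and up to flops $Y$ is the blow-up of $\pr^3$ at $r$ points. If the contraction is elementary, $X$ is of type $\tW_r$ or $\tZ_r$. Otherwise $X$ is of type $\tS_r$ or $\tN_r$.
\end{thm}

In the elementary case, \cite[Cor.~6.4]{CS} left six possibilities for $Y$, assuming that $Y$ is smooth and $\rho_Y\geq 5$.

\medskip

\noindent{\bf Techniques and strategy of proof.}
The general plan comes from \cite{C13,C20,CS}: one shows that $Y$ is weak Fano and that its divisorial contractions are blow-ups of points. We give a proof of the second fact that remains valid for $\rho_X=5$ (Prop.~\ref{point}). We also take from \cite{CS} the idea of using the parity of a determinant on the flopping curves of $Y$.

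Three steps are different. First, we describe $Y$ through the bilinear form $-K_Y\cdot A\cdot A'$, a standard tool for Sarkisov links. This replaces the classification results for singular weak Fano $3$-folds used in \cite{CS}, and shows that $Y$ has a quadric fibration over $\pr^1$. Second, we study the induced fibration of $X$ in Fano $3$-folds, and prove that an elementary contraction has no discriminant (Prop.~\ref{nodisc}). Tsen's theorem then provides a rational section, so that the parity argument applies. Third, we recover $X$ from a reflexive sheaf on $\pr^3$, whose Chern classes we compute on the plane through three of the blown-up points.

\medskip

\noindent{\bf Outline of the paper.}
Section \ref{prel} collects known results on $4$-folds. Section \ref{spec} describes a special contraction over the exceptional loci of its base, and Section \ref{wf} studies the $3$-folds that can be bases. Th.~\ref{five} and \ref{base} are proved in Section \ref{heart}. Section \ref{d2} deals with $\delta_X=2$. In Section \ref{series} we determine which members of the four series exist, and prove Th.~\ref{main}.

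\section{Preliminaries}\label{prel}
\subsection{Notations}
We work over $\C$, with the terminology of \cite[\S2.1]{CS}. A SQM of a variety is the result of a sequence of flips. We identify the spaces $\N$ and $\Nu$ of all SQM's, and often denote a divisor, its transforms and its pullbacks by the same letter. The $\Q$-factorial targets of rational contractions of a Fano variety are log Fano, hence Mori dream spaces.

The \emph{degree} of a curve is its anticanonical degree, unless it is a curve in a projective space. An elementary contraction is of type $(a,b)$ if its exceptional locus has dimension $a$ and has image of dimension $b$. The \emph{fixed prime divisors} are the exceptional divisors of the divisorial elementary contractions of the SQM's.

In a smooth $4$-fold, an \emph{exceptional plane} is a surface $L\cong\pr^2$ with normal bundle $\ol(-1)^{\oplus2}$, and $C_L$ is a line in $L$. An \emph{exceptional line} is a curve $\ell\cong\pr^1$ with normal bundle $\ol(-1)^{\oplus3}$. They have degrees $1$ and $-1$.

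For a Fano $4$-fold we set $\nu_X:=\rho_X-\delta_X=\min_D\dim\N(D,X)$.

\subsection{Fano $4$-folds and their contractions}
Let $X$ be a smooth Fano $4$-fold.

\begin{lemma}[\cite{C13}, Rem.~3.6 and 3.7]\label{sqm}
Every SQM $X'$ of $X$ is smooth, and is obtained by replacing finitely many disjoint exceptional planes with exceptional lines. Any other irreducible curve of $X'$, meeting these lines in $s\geq0$ points, has degree at least $1+s$.

Given a contraction $X'\to Y$, flipping the exceptional lines that it contracts yields a $K$-negative contraction onto $Y$.
\end{lemma}

We call the latter the \emph{$K$-negative resolution} of $X\dasharrow Y$. It is unique, being the relative anticanonical model. In particular the general fiber of any contraction of $X'$ is Fano.

\begin{lemma}\label{flip}
Let $X_1\dasharrow X_2$ replace an exceptional line $\ell$ with a plane $L$. Then $C_L\equiv-\ell$, and:
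\begin{enumerate}[$(a)$]
\item $(A_1\cdots A_4)_{X_2}=(A_1\cdots A_4)_{X_1}+\prod_i(A_i\cdot\ell)$ for all divisors $A_i$;
\item if a smooth curve $C\subset X_2$ meets $L$ in a scheme of length $n$, its transform has class $C+nC_L$;
\item $\chi(X_1,-K)=\chi(X_2,-K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The common blow-up has exceptional divisor $R=\ell\times L$, with normal bundle $\ol(-1,-1)$. The two pullbacks of a divisor satisfy $p_2^*A=p_1^*A+(A\cdot\ell)R$, which gives $(a)$ and $(b)$. For $(c)$, note that $p_1^*(-K)_{|R}=\ol(-1,0)$ has no cohomology.
\end{proof}

\begin{thm}\label{contr}
Let $\sigma$ be a $K$-negative birational elementary contraction of a smooth projective $4$-fold, with exceptional locus $D$.
\begin{enumerate}[$(a)$]
\item \cite{Ka} If $\sigma$ is small, $D$ is a disjoint union of exceptional planes.
\item \cite{AW} If $\sigma$ is of type $(3,2)$, its general non-trivial fiber has degree one. If all fibers have dimension $\leq1$, the target is smooth.
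\item \cite{T} If $\sigma$ is of type $(3,1)$, either $D$ is covered by contracted curves of degree one, or $\sigma$ is the blow-up of a smooth curve in a smooth $4$-fold.
\item \cite{Be,Fu} If $\sigma$ is of type $(3,0)$ with discrepancy $a>1$, then $(D,\ol_D(-D),a)$ is $(\pr^3,\ol(1),3)$, $(\pr^3,\ol(2),3/2)$ or $(Q,\ol(1),2)$, with $Q$ an irreducible quadric.
\end{enumerate}
\end{thm}

\begin{lemma}\label{cover}
Let $D$ be a prime divisor in a SQM $X'$ of $X$, covered by curves of degree one that are contracted by a $K$-negative contraction. Then $D$ meets no exceptional line, and $\dim\N(D,X')\geq\nu_X$.
\end{lemma}
\begin{proof}
Every limit of such curves is again an integral curve of degree one. By Lemma \ref{sqm}, $X'\dasharrow X$ is therefore an isomorphism near $D$.
\end{proof}

The next result is used only in Sections \ref{d2} and \ref{series}.

\begin{thm}[\cite{C17}; see \cite{CS}, Lemma 2.15 and Th.-Def.~2.16]\label{fixed}
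Assume that $\rho_X\geq7$, or that $\rho_X=6$ and $\delta_X\leq2$. Let $\sigma$ be a divisorial elementary contraction of a SQM of $X$, with exceptional divisor $D$.
\begin{enumerate}[$(a)$]
\item If $\sigma$ is of type $(3,2)$, then $D\subset X$ contains no exceptional plane, and $\NE(X)$ has exactly one $D$-negative extremal ray. Its contraction is isomorphic to $\sigma$ near $D$ and has Fano target.
\item If $\sigma$ is the blow-up of a smooth curve in a smooth $4$-fold, this $4$-fold has a Fano model.
\end{enumerate}
\end{thm}

\section{Special rational contractions}\label{spec}
\begin{prg}\label{setting}
A contraction of fiber type is \emph{special} if its target is $\Q$-factorial and the image of every prime divisor has codimension at most one. Every rational contraction of fiber type of a Mori dream space is a special one followed by a birational morphism \cite[Prop.~2.13]{C20}.

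In this section $X$ is a smooth Fano $4$-fold, and $f\colon\w X\to Y$ is the $K$-negative resolution of a special rational contraction onto a $3$-fold. We set $m:=\rho_X-\rho_Y$ and denote by $\phi$ the class of a general fiber. Everything below applies to any SQM of $Y$ as well. We use the following facts, from \cite{C20} and \cite[Th.~3.2, 3.3, Lemmas 3.4 and 3.12]{CS}.
\begin{enumerate}[$(a)$]
\item $Y$ is locally factorial with isolated canonical singularities. Outside finitely many points of $Y$, over which the fibers have dimension two, $Y$ is smooth and $f$ is a conic bundle. We call this open set $Y^\circ$.
\item The discriminant $\Delta\subset Y$ is a reduced divisor, smooth at the points where the fiber is a reduced conic.
\item Exactly $m-1$ prime divisors of $Y$ have reducible inverse image. Each is a connected component of $\Delta$, and its inverse image has two components. For $m=2$ we write $f^*B=E_1+E_2$, and $e_1+e_2$ for the general fiber over $B$.
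\item If $\delta_X\leq1$, then $m\leq2$.
\end{enumerate}
We also use the standard formula $f_*(K_{\w X}^2)\equiv-4K_Y-\Delta$ for conic bundles.
\end{prg}

\begin{lemma}[\cite{C13}, Lemma 4.5; \cite{CS}, Lemma 5.8]\label{small}
Let $Y\to Z$ be a birational contraction with one-dimensional exceptional locus. This locus is a disjoint union of curves $C\cong\pr^1$ in the smooth locus of $Y$, with normal bundle $\ol(-1)^{\oplus2}$. Moreover $f^{-1}(C)\cong\F_1$, and its negative section $\ell_C$ is an exceptional line.
\end{lemma}

The proof in these references is local over $Z$ and does not involve $\rho_X$. We call such curves $C$ \emph{flopping curves}. Since $\ell_C$ meets no curve of degree one, we have $C\cap\Delta=\emptyset$.

\begin{lemma}\label{tau}
For a divisor $A$ on $Y$ set $\tau_Y(A):=(-K_{\w X})^3\cdot f^*A$. If $Y\dasharrow Y^+$ flops the curves $C_j$, then
$$\tau_Y(A)=\tau_{Y^+}(A)+2\sum_jA\cdot C_j.$$
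For $m=2$ the same holds with $-K_{\w X}+E_1$ in place of $-K_{\w X}$.
\end{lemma}
\begin{proof}
Flipping the lines $\ell_{C_j}$ on one side, and the lines $\ell_{C_j^+}$ on the other, gives the same variety, namely the $K$-negative resolution over the base of the flop. Apply Lemma \ref{flip}$(a)$, using $A\cdot C_j^+=-A\cdot C_j$ and the fact that $E_1$ meets none of these lines.
\end{proof}

\begin{lemma}\label{21}
Let $g\colon Y\to Y'$ be an elementary contraction of type $(2,1)$ with exceptional divisor $G$. Then $\nu_X\leq m+2$. If $G\not\subset\Delta$, then $D=f^*G$ is the exceptional divisor of a $K$-negative contraction of type $(3,2)$ on a SQM $\wi X$ of $X$ over $Y'$.
\end{lemma}
\begin{proof}
On a SQM over $Y'$, a divisor lying over the curve $g(G)$ has $\dim\N\leq m+2$. If $G\subset\Delta$, we apply Lemma \ref{cover} to a component of $f^{-1}(G)$.

Otherwise run a $D$-MMP over $Y'$, starting from the $K$-negative resolution. The exceptional lines that it creates are $D$-positive, so every step is $K$-negative. The flips take place over finitely many points, and the last step contracts $D$. Over a general point of $g(G)$, each component of the fiber of $D$ contains curves of class $\phi$. These are $D$-trivial, so they are not contracted. Hence the last step is of type $(3,2)$, and we apply Lemma \ref{cover} again.
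\end{proof}

The first assertion of the next proposition is proved, under stronger assumptions on $\rho_X$, in \cite[Lemma 4.6]{C13} and \cite[Lemma 5.9]{CS}.

\begin{proposition}\label{point}
Assume that $\nu_X\geq4$ and $m\leq2$. Let $g\colon Y\to Y'$ be an elementary contraction sending a divisor $G$ to a point $p$. Then $g$ is the blow-up of a smooth point, and the fibers of $f$ over $G\cong\pr^2$ are reduced conics.

The divisor $D=f^*G$ contains $d$ disjoint exceptional planes that are sections over $G$, with normal bundle $\ol(-1)$ in $D$. After flipping them, $D$ becomes the exceptional divisor $\wi D$ of an elementary contraction $\sigma\colon\wi X\to X'$, and $X'\to Y'$ is $K$-negative. With $C_G$ a line in $G$, the possibilities are:
$$\begin{array}{|c|c|c|c|c|c|}
\hline
 & \wi D & \sigma(\wi D) & d & \Delta\cdot C_G & \tau_Y(G)\\ \hline\hline
(1) & \pr^3 & \text{a smooth point} & 1 & 0 & 26\\ \hline
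(2) & \pr^1\times\pr^2 & \text{a smooth fiber} & 0 & 0 & 24\\ \hline
(3) & \Bl_{\text{line}}\pr^3 & \text{a component of a reducible conic} & 1 & 1 & 19\\ \hline
(4) & Q & \text{a hypersurface double point} & 2 & 2 & 14\\ \hline
\end{array}$$
\end{proposition}

\begin{proof}
On a SQM over $Y'$, a divisor lying over $p$ has $\dim\N\leq m+1\leq3$. Lemma \ref{cover} gives:
\begin{itemize}
\item[$(*)$] no such divisor is covered by curves of degree one contracted by a $K$-negative contraction.
\end{itemize}
In particular $G\not\subset\Delta$, and $D$ is a prime divisor.

Let $X^\flat\to Y'$ be the $K$-negative resolution. It replaces the exceptional lines $\ell'_j\subset D$ with planes $L'_j$. Since $f(\ell'_j)$ is a curve in $G$, we have $D\cdot C_{L'_j}>0$. As in the previous proof, a $D$-MMP over $Y'$ from $X^\flat$ has $K$-negative steps, and gives
$$\w X\dasharrow X^\flat\dasharrow\wi X\stackrel{\sigma}{\longrightarrow}X'\longrightarrow Y'.$$
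The second map replaces disjoint $D$-negative exceptional planes $L_1,\dotsc,L_d$ with lines $\ell_1,\dotsc,\ell_d$. By $(*)$ and Th.~\ref{contr}, either $\sigma(\wi D)$ is a point, or $X'$ is smooth and $\sigma$ blows up a smooth curve $\Gamma$.

\smallskip

\emph{Step 1. Every $L'_j$ is contained in $D\subset X^\flat$.}
Suppose that $L'=L'_j$ is not, and let $\wi L'\subset\wi X$ be its transform.

Assume first that $L'$ meets some $L=L_i$ at a point $x$. The intersection is finite, because $D$ has opposite signs on the two planes. Take a general line through $x$ in each plane. Their union is a stable curve of degree two, so it has at least $3$ moduli, while its reducible deformations have $2$. A general deformation is thus irreducible. It lies neither in $D$ nor in any $L'_k$, so it is a fiber over a point different from $p$. Hence $C_L+C_{L'}\equiv\phi$.

On $\w X$ the divisor $-D$ is nef over $Y'$. By Lemma \ref{flip}$(b)$, the transform in $\w X$ of every line of $L$ through $x$ must then have class exactly $\phi$. So $L$ and $L'$ are transversal at $x$, and these transforms give the fibers of $f$ through the general points of $\ell'_j$. In particular $x$ is the only point of $L'\cap\bigcup_iL_i$.

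We conclude that $\wi L'$ is either $\pr^2$, or $\F_1$ with an exceptional line as negative section. In both cases $\sigma$ is finite and birational on $\wi L'$. Since $\wi D\cap\wi L'$ contains a curve, $\sigma(\wi D)$ is not a point, so $X'$ is smooth. The image in $X'$ of a general line of $L'$ has degree $1+2D\cdot C_{L'}\geq3$, so it moves in a family of dimension at least $4$. Its deformations do not fit in a conic. They therefore stay in $\sigma(\wi L')$ and lift to $\wi L'$, where a line has only $2$ moduli. This is a contradiction.

\smallskip

\emph{Step 2. We have $X^\flat=\w X$, and no $\ell_i$ is contained in $\wi D$.}
If $\sigma(\wi D)$ is a point this is clear, because $\wi D$ is positive on the $\ell_i$ and on the general lines of the $L'_j$.

Let $\sigma$ blow up $\Gamma$. If $\ell_i\subset\wi D$, then $\ell_i$ dominates $\Gamma$. The lines in the fibers of $\sigma$ that meet $\ell_i$ then become curves of degree one covering $D\subset X^\flat$, against $(*)$.

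Let $R\neq\NE(\sigma)$ be an extremal ray of $\wi X$ over $Y'$. If $\wi D\cdot R<0$, then $R$ is $K$-negative and its contraction has fibers of dimension at most one. This is impossible by Th.~\ref{contr} and $(*)$. Since $\wi D\cdot\ell_i>0$, it follows that $\sigma^*(-K_{X'})=-K_{\wi X}+2\wi D$ is positive on $R$. So $X'\to Y'$ is $K$-negative. Its fiber $\Phi$ over $p$ is a curve by Step 1. Hence $Y'$ is smooth at $p$ and $\Phi$ is a conic \cite[Prop.~4.1]{AW}, with $\Gamma$ as a component.

If $\Phi$ has two components, $\Gamma$ has normal bundle $\ol^{\oplus2}\oplus\ol(-1)$, and the other component gives $d=1$. Then $-\wi D$ is nef on $\wi D\cong\Bl_{\text{line}}\pr^3$, so there is no $L'_j$. This is case (3).

If $\Phi$ is supported on $\Gamma$, then $d=0$. Every plane in $\wi D$ is a fiber of $\sigma$, so there is no $L'_j$ and $\wi X=\w X$. Now $-D_{|D}$ is nef and not big, so $\Gamma$ has trivial normal bundle and is a smooth fiber. Thus $\w X=X'\times_{Y'}\Bl_pY'$ and $Y=\Bl_pY'$. This is case (2).

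\smallskip

\emph{Step 3. Conclusion.}
We may assume that we are not in case (2). Then $d\geq1$, since $D$ contains $D$-trivial curves. Every surface in $\wi D$ contains a curve contracted by $\sigma$ and disjoint from the $\ell_i$. Such a curve is $D$-negative, so $f$ has no two-dimensional fiber over $G$.

Each $L=L_i$ is finite over $G$, so $D$ is smooth at the general point of $L$. The map of normal bundles $\ol_L(-1)^{\oplus2}\to\ol_L(D)$ is therefore non-zero. This forces $D\cdot C_L=-1$, so the map is surjective and $D$ is smooth along $L$. As $f$ is flat over $G$, the surface $G$ is smooth. From $\deg(f_{|L})\cdot G^3=D^2\cdot L=1$ we get $G\cong L\cong\pr^2$, with normal bundle $\ol(-1)$. So $g$ is the blow-up of a smooth point. The fibers over $G$ are smooth at their point on $L$, hence reduced.

If $\sigma(\wi D)$ is a point, a general fiber of $D\to G$ becomes a curve in $\wi D$ of degree $2+d$ and intersection $-d$ with $\wi D$. So the discrepancy is $1+2/d$. Moreover $\wi D^4=-d$, by Lemma \ref{flip} and $D^4=0$. By Th.~\ref{contr}$(d)$ we are in case (1) or (4), and the curves $\sigma(\ell_i)$ have positive degree.

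In the four cases $(-K)^3\cdot\wi D=27,24,20,16$ and $K^2\cdot\wi D^2=-9,-8,-8,-8$. The last two columns follow from Lemma \ref{flip} and from $K_{\w X}^2\cdot D^2=(-4K_Y-\Delta)\cdot G^2=\Delta\cdot C_G-8$.
\end{proof}

\section{Weak Fano $3$-folds}\label{wf}
\noindent We need two facts about a locally factorial $3$-fold with isolated canonical singularities, due to Della Noce, Ou and Romano (see \cite[Th.~2.7, Prop.~2.12 and \S4]{CS}). It has no $K$-negative small elementary contraction. A $K$-negative elementary contraction onto a surface is a conic bundle with smooth base.

\begin{definition}
A locally factorial weak Fano $3$-fold with isolated canonical singularities is \emph{admissible} if, on each of its SQM's:
\begin{enumerate}[$(a)$]
\item the curves of degree zero are finitely many disjoint smooth rational curves in the smooth locus, with normal bundle $\ol(-1)^{\oplus2}$;
\item every divisorial elementary contraction is the blow-up of a smooth point.
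\end{enumerate}
\end{definition}

Let $Y$ be admissible. Its SQM's are obtained by flops, and flops preserve the form
$$(A,A'):=\tfrac12(-K_Y)\cdot A\cdot A'.$$
This form is non-degenerate, by the Hodge index theorem and $(a)$. Set $w=w_Y:=-K_Y/2$, so that $(w,w)=w^3$. A fixed prime divisor $G$ becomes a plane with normal bundle $\ol(-1)$ after flopping the $G$-negative flopping curves. Hence $(A,G)=A\cdot C_G$ for every $A$, and
$$(G,G)=-1,\qquad(w,G)=1.$$
Moreover $G$ is not covered by curves of odd degree. So $\F_1$ is never the general fiber of a contraction $Y\to\pr^1$, since its $(-1)$-curves would sweep out a fixed divisor.

\begin{lemma}[cf.\ \cite{CS}, Lemma 5.15]\label{down}
If $Y$ is admissible and $Y\to Y'$ is the blow-up of a smooth point $p$, then $Y'$ is admissible. The point $p$ lies on no flopping curve and on no exceptional divisor of an elementary contraction of a SQM of $Y'$.
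\end{lemma}
\begin{proof}
Curves through $p$ have degree at least two. So $Y'$ is weak Fano and satisfies $(a)$, and its flops lift to $Y$. Let $G\subset Y$ be the divisor over $p$. Let $Y'\to Y''$ be a divisorial elementary contraction, whose exceptional divisor has multiplicity $\mu$ at $p$ and transform $G'\subset Y$. Then $(G+G',G)=(G+G',G')=\mu-1$. A $(G+G')$-MMP over $Y''$ must contract $G$ or $G'$, so $\mu=0$. The contraction then lifts to $Y$, and is the blow-up of a smooth point.
\end{proof}

\begin{lemma}\label{eff}
If $Y$ is admissible and $\rho_Y\geq4$, then $\Eff(Y)$ is generated by fixed prime divisors.
\end{lemma}
\begin{proof}
Otherwise some extremal ray of $\Eff(Y)$ is movable. After flops it defines a contraction of fiber type $Y\to Z$ with $\dim Z>0$. Every prime divisor not dominating $Z$ has its class in that ray, so it is not fixed.

Take a $K$-negative extremal ray over $Z$. It is not small, and it cannot contract a divisor to a point. So it gives $Y\to T\to Z$, where $T$ is a surface with $\rho_T\geq3$. Then $T$ has a negative curve not dominating $Z$, and its inverse image is fixed. This is a contradiction.
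\end{proof}

\begin{proposition}\label{cases}
Let $Y$ be admissible with $\rho_Y\geq4$. Up to flops, one of the following holds.
\begin{enumerate}
\item[\rm(I)] There is a $\pr^1$-bundle $\pi\colon Y\to T$ over a del Pezzo surface. Over each $(-1)$-curve $c\subset T$ it has a section $C_c$ that is a flopping curve.
\item[\rm(II)] $Y$ has no rational contraction onto a surface. It is the blow-up of an admissible $Y_1$ with $\rho_{Y_1}=2$ at $s\geq2$ points. These lie in distinct fibers of a contraction $Y_1\to\pr^1$, with integral fibers and general fiber $F\cong\pr^1\times\pr^1$. The $3$-fold $Y_1$ contains a flopping curve, and its other non-small elementary rational contraction is either
\begin{enumerate}
\item[\rm(IIa)] a fibration of the same kind, with fiber $F'$, and then $w_{Y_1}\equiv F+F'$ and $w_{Y_1}^3=4$; or
\item[\rm(IIb)] the blow-down of a divisor $G_0$, and then $w_{Y_1}\equiv F+G_0$ and $w_{Y_1}^3=3$.
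\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $Y$ has a rational contraction onto a surface. After flops it has a special one, $\pi\colon Y\to T$. No divisor is sent to a point, so a $K$-negative ray over $T$ is of fiber type, and its contraction is $\pi$ itself. Thus $\pi$ is a conic bundle over a smooth surface with $\rho_T\geq3$. Its discriminant $\Delta_\pi$ is reduced, because $Y$ has isolated singularities.

The cone $\NE(T)$ is generated by negative curves $c$, and each $G=\pi^*c$ is a fixed prime divisor. The equalities $(G,G)=-1$ and $(w,G)=1$ read $c^2=-1$ and $4(1-2p_a(c))-\Delta_\pi\cdot c=4$. As $\Delta_\pi\cdot c\geq-1$, we get $p_a(c)=0$ and $\Delta_\pi\cdot c=0$. So $T$ is del Pezzo and $\Delta_\pi=0$. The ruled surface $G$ is not a plane, so it contains a flopping curve, which is its negative section. This is (I).

Suppose now that $Y$ has no rational contraction onto a surface. A $3$-fold with $\rho\geq3$ and no fixed prime divisor has one, given by a facet of its effective cone. By Lemma \ref{down}, up to flops $Y$ is therefore the blow-up at $s\geq2$ distinct points of an admissible $Y_1$ with $\rho_{Y_1}=2$. In the rest of the proof $w=w_{Y_1}$, so that $w^3=w_Y^3+s>2$. Each of the two non-small elementary rational contractions of $Y_1$ is a blow-down or a fibration over $\pr^1$.

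If both are blow-downs, of $G$ and $G'$, set $n=(G,G')\in\mathbb Z$. Then $(n-1)w\equiv G+G'$ and $w^3=2/(n-1)\leq2$, which is impossible.

So one of them is a fibration, with general fiber $F$. Its fibers are integral, because it is elementary and $Y_1$ is locally factorial. Let $G_1,\dotsc,G_s\subset Y$ be the exceptional divisors. The transform $F-\sum\mu_jG_j$ of a fiber through a blown-up point is a fixed prime divisor. Therefore $\sum\mu_j^2=1$ and $(w,F)=2$. So $K_F^2=8$ and $F\cong\pr^1\times\pr^1$.

The divisor $F'$ or $G_0$ given by the other contraction restricts to $\ol(k,k)$ on $F$ for some $k\geq1$, so its product with $F$ is $2k$. Solving for $w$, we find
$$w\equiv\frac{F+F'}{k},\quad w^3=\frac4k,\qquad\text{or}\qquad w\equiv\frac{k+1}{2k^2}F+\frac1kG_0,\quad w^3=\frac{2k+1}{k^2}.$$
Hence $k=1$. If $Y_1$ had no flopping curve, both contractions would be regular. Then two of their fibers would meet along a curve, which is absurd.
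\end{proof}

\begin{prg}\label{quadric}
In both cases $Y$ has a contraction $\psi\colon Y\to\pr^1$, with general fiber $F\cong\pr^1\times\pr^1$ and with a fiber $G+G'$ that is the sum of two fixed prime divisors. In case (I) it comes from any conic bundle on $T$.

After flops over $\pr^1$ we may assume that $G\cong\pr^2$. Then $(G')^3=(F-G)^3=-1$. Flopping the $G'$-negative flopping curves $C$ changes this number to $1$, so $\sum(-G'\cdot C)^3=2$. Hence there are exactly two such curves, and they satisfy $F\cdot C=0$, $G\cdot C=1$ and $G'\cdot C=-1$.
\end{prg}

A \emph{flopping class} is the class of a flopping curve on some SQM of $Y$.

\begin{proposition}\label{parity}
Let $Y$ be admissible with $\rho_Y\geq4$. The flopping classes span $K_Y^\perp$. If some $M\in\Pic(Y)$ has odd degree on all of them, then up to flops $Y$ is the blow-up of $\pr^3$ at distinct points.
\end{proposition}
\begin{proof}
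In case (IIa) we have $w_Y\equiv F+F'-\sum G_j$. By \ref{quadric} there are flopping classes $C_j$ and $C_j'$ with degrees $(0,1,1)$ and $(1,0,1)$ on $(F,F',G_j)$, and degree zero on the other $G_i$. They span $K_Y^\perp$. A flopping curve of $Y_1$ has class an integer multiple of $C_1'-C_1$, so $M$ does not exist.

In case (IIb), $Y$ is the blow-up at $s+1\geq3$ points $p_0,\dotsc,p_s$ of a $3$-fold $Y_0$ with $\rho_{Y_0}=1$. The class $w_{Y_0}=F+2G_0$ is Cartier and has cube $4$, so it generates $\Pic(Y_0)$. By the previous proof, each $\Bl_{p_i}Y_0$ is as in (IIb). So \ref{quadric} gives, for $i\neq j$, a flopping class $C_{ij}$ with degrees $(2,1,1)$ on $(w_{Y_0},G_i,G_j)$ and zero on the other $G_k$. These classes span $K_Y^\perp$. Every divisor has even degree on $C_{01}+C_{02}+C_{12}$, so $M$ does not exist.

In case (I), $\pi_*$ maps $K_Y^\perp$ isomorphically onto $\N(T)$, so the $C_c$ span $K_Y^\perp$. Suppose that $M$ exists, and choose a birational morphism $T\to\F_1$. For each of its exceptional curves $c$, flop $C_c$ and blow down $\pi^{-1}(c)$. We obtain an admissible $Y_2$ with a conic bundle $Y_2\to\F_1$ without discriminant, that is, a $\pr^1$-bundle.

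The fibers of $Y_2\to\F_1\to\pr^1$ are $\F_0$ or $\F_2$, since the general one is $\F_0$ and $-K_{Y_2}$ is nef. A fiber $\F_2$ would give a flopping curve $C\subset Y$ that is a section over a smooth fiber of $T\to\pr^1$. If $c+c'$ is a reducible fiber, then $C\equiv C_c+C_{c'}$, which contradicts the parity of $M$.

So all fibers are $\F_0$, and $Y_2\cong\F_1\times_{\pr^1}\F_n$. The fixed divisor over the $(-1)$-curve of $\F_1$ is $\F_n$, and its minimal section has degree $1-n$. It must contain a flopping curve, so $n=1$. Finally, $\F_1\times_{\pr^1}\F_1$ is the flop of the blow-up of $\pr^3$ at two points.
\end{proof}

\section{The case of a base with Picard number at least four}\label{heart}
\noindent In this section we prove the following result.

\begin{thm}\label{tech}
In the setting of \ref{setting}, assume that $\nu_X\geq4$, $m\leq2$, $\rho_Y=r+1\geq4$, and that no SQM of $Y$ has an elementary contraction of type $(2,1)$. Then the conclusions of Th.~\ref{base} hold.
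\end{thm}

\begin{proof}[Proof of Th.~\ref{base} and \ref{five}]
If $\delta_X\leq1$ and $\rho_Y\geq4$, then $m\leq2$ and $\nu_X\geq m+3$. By Lemma \ref{21}, Th.~\ref{tech} applies. An elementary rational contraction of fiber type is special, so Th.~\ref{five} is the case $m=1$, $r=3$.
\end{proof}

We keep the assumptions of Th.~\ref{tech} until the end of the section.

\subsection{The discriminant}
\begin{lemma}\label{disc}
The $3$-fold $Y$ is admissible, and $\Delta\equiv b\,w$ with $b\in\{0,1,2\}$. If $b>0$, then $\Delta$ is irreducible and normal, and every exceptional line of $\w X$ lies over a flopping curve.
\end{lemma}
\begin{proof}
On any SQM of $Y$, the extremal rays of fiber type are $K$-negative because $-K_Y$ is big. The divisorial ones are blow-ups of smooth points by Prop.~\ref{point}, and the small ones are $K$-trivial by Lemma \ref{small}. So $Y$ is weak Fano. Its anticanonical map is small, for otherwise some SQM would have a $K$-trivial divisorial ray. By Lemma \ref{small} again, $Y$ is admissible.

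Since $\Delta$ meets no flopping curve, Prop.~\ref{parity} gives $\Delta\equiv b\,w$. For any fixed prime divisor $G$ we have $b=\Delta\cdot C_G\in\{0,1,2\}$.

Let $b>0$. Flops of $Y$ do not change $f$ near $\Delta$, so $\Delta$ is smooth along every fixed prime divisor, by Prop.~\ref{point}. A curve in $\Delta$ has positive degree, so by Lemma \ref{eff} it meets one of these divisors. Hence the Cartier divisor $\Delta$ has isolated singularities, and is normal. It is nef and big, hence connected and irreducible. By Lemma \ref{cover} the image of an exceptional line is disjoint from $\Delta$, so it has degree zero.
\end{proof}

\begin{proposition}\label{nodisc}
If $m=1$, then $\Delta=0$.
\end{proposition}

We first prove a local statement.

\begin{lemma}\label{local}
Let $(A,\mathfrak m)$ be the complete local ring at the vertex of the cone over $\pr^1\times\pr^1$, embedded by $\ol(2,1)$. Let $A'$ be a finite reduced Gorenstein $A$-algebra, torsion-free of rank two. Then $A'$ is local, with embedding dimension at least $6$.
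\end{lemma}
\begin{proof}
The trace gives $A'=A\oplus I$, with $I\cdot I\subset A$. Since $A'\cong\operatorname{Hom}_A(A',\omega_A)$, it has $\omega_A\not\cong A$ as a direct summand. By the Krull--Schmidt theorem, $I\cong\omega_A$.

The module $\omega_A$ is the completion of $\bigoplus_nH^0(\ol(2n-2,n-2))$, which lives in degrees $n\geq2$. The module $\operatorname{Hom}(\omega_A^{\otimes2},A)$ is the completion of $\bigoplus_nH^0(\ol(2n+4,n+4))$, which lives in degrees $n\geq-2$. Hence $I\cdot I\subset\mathfrak m^2$. So $A'$ is local, and the $6$-dimensional space $\mathfrak m/\mathfrak m^2$ injects into its cotangent space.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{nodisc}]
Suppose that $m=1$ and $b>0$. Take $\psi\colon Y\to\pr^1$ as in \ref{quadric}, and set $V=f^{-1}(F)$. This is a smooth Fano $3$-fold, and $V\to F$ is a conic bundle whose discriminant $\Delta_F$ is a smooth curve of bidegree $(b,b)$. By \ref{quadric}, Lemma \ref{tau} and Prop.~\ref{point}, the degree $-K_V^3=\tau_Y(G+G')$ is $19+19-4=34$ for $b=1$, and $14+14-4=24$ for $b=2$.

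\begin{prg}
Let $b=1$. Then $f^{-1}(\Delta_F)$ is the union of two ruled surfaces $A_1$ and $A_2$, and $K_V^2\cdot(A_1+A_2)=(-4K_F-\Delta_F)\cdot\Delta_F=14$. Since $f^*\Delta$ is irreducible, monodromy exchanges $A_1$ and $A_2$, so $K_V^2\cdot A_1=7$. Contracting $A_1$ gives a $\pr^1$-bundle over $F$ with $-K^3=34+2\cdot7-2=46$. But a $\pr^1$-bundle over $\pr^1\times\pr^1$ has $-K^3=48+2(c_1^2-4c_2)$, which is divisible by $4$. So $b\neq1$.
\end{prg}

\begin{prg}
Let $b=2$. The curve $\Delta_F$ is elliptic, so either $\rho_V=3$ and $b_3(V)=0$, or $\rho_V=4$. By \cite{MM}, in degree $24$ the first possibility is the family 3-8, which has only one contraction onto $\pr^1$ and is thus excluded. In the second, $V$ is a divisor of degree $(1,1,1,1)$ in $(\pr^1)^4$, and $f_{|V}$ is the projection to two factors, say the first two. Let $h_1,\dotsc,h_4$ be the classes of the four pencils. The class $h_3$ has degrees $1$ and $0$ on the two components of a singular fiber of $f$.
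\end{prg}

\begin{prg}
Suppose that $Y$ is as in case (I). The general fiber of $\w X\to T$ is a sextic del Pezzo surface. It has three conic bundles, one of which is induced by $f$. The other two define a double cover of a dense open subset of $T$. Along the general fiber of any conic bundle $T\to\pr^1$ this cover is split by $h_3$ and $h_4$.

Choose two conic bundles giving a birational map $T\to\pr^1\times\pr^1$. The branch divisor of the cover in $\pr^1\times\pr^1$ is disjoint from the general fibers of both projections, so the cover is trivial. Hence a multiple of the conic class $h_3$ on the sextic surface extends to a divisor on $\w X$. This divisor has different degrees on the two components of a singular fiber, which contradicts $m=1$.
\end{prg}

\begin{prg}
Suppose from now on that $Y$ is as in case (II), with $\psi$ induced by $Y_1\to\pr^1$. The image of $\Nu(\w X)$ in $\Nu(V)$ is spanned by $h_1+h_2$ and $h_3+h_4$. The second class defines a rational contraction $X\dasharrow Y^*$ over $\pr^1$, which induces on $V$ the projection to the last two factors. We may take it special. Its discriminant cuts a curve of bidegree $(2,2)$ on the general fiber of $Y^*\to\pr^1$.

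We claim that this contraction is elementary. Otherwise some prime divisor $B^*\subset Y^*$ has reducible inverse image. It cannot dominate $\pr^1$, because $h_1+h_2$ and $h_3+h_4$ do not distinguish the components of a singular conic. The fibers of $\w X\to\pr^1$ have at most two components, so $B^*$ is a whole fiber of $Y^*\to\pr^1$. It then meets the rest of the discriminant, against \ref{setting}$(c)$.

By Lemma \ref{21}, the assumptions of Th.~\ref{tech} hold for $Y^*$, again with $b=2$. The divisors $D_j=f^*G_j$, $j=1,\dotsc,s$, map onto components of distinct reducible fibers of $Y^*\to\pr^1$. After flops over $\pr^1$ we blow these components down, and get $Y_1^*\to\pr^1$ with $\rho_{Y_1^*}=2$.
\end{prg}

\begin{prg}\label{X1}
Contract the $D_j$ over $Y_1$ as in case (4) of Prop.~\ref{point}. We get a $K$-negative elementary contraction $X_1\to Y_1$, where $X_1$ has isolated terminal hypersurface singularities. The discrepancies are $2$, so a curve of non-positive degree in $X_1$ is an exceptional line disjoint from the $\wi D_j$. By Lemma \ref{disc} it lies over a flopping curve of $Y_1$, so it dominates $\pr^1$. Thus $X_1$ is $K$-negative over $\pr^1$. The same holds for the variety constructed from $Y_1^*$. The two are isomorphic in codimension one, so they coincide.

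Write $w$ and $w^*$ for the half-anticanonical classes of $Y_1$ and $Y_1^*$. The divisor $w$ is Cartier by Prop.~\ref{cases}. Hence $-K_{X_1}-w$ descends to a Cartier divisor on $Y_1^*$, and
$$-K_{X_1}\equiv w+w^*+cF\qquad\text{for some }c\in\Q.$$
The fibers $Y_t$ and $Y_t^*$ over $t\in\pr^1$ are integral. They carry a polarization of degree two with at least four sections, so they are quadrics of rank $3$ or $4$, by the classification of varieties of $\Delta$-genus zero. The fibers $V_t$ of $X_1$ are integral as well.

The morphism $u\colon X_1\to P:=Y_1\times_{\pr^1}Y_1^*$ is finite, and is an embedding over the general point of $\pr^1$. Since $P$ has integral fibers, the image is a Cartier divisor of class $w+w^*+aF$ for some $a\in\Q$.
\end{prg}

\begin{prg}
We show that $u$ is an embedding. Its image is Cohen--Macaulay, so it suffices to check this at the general point of each $V_t$. As $u$ is a morphism over $Y_1$, it suffices to check that the general conic of $V_t\to Y_t$ is embedded in $Y_t^*\subset\pr^3$.

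If it is not, it is a double cover of a line. Then $V_t$ has degree two over its image $R\subset Y_t\times Y_t^*$, and $2R$ has class $\ol(1,1)$. So both quadrics are cones $\pr(1,1,2)$. Being irreducible, $R$ has equation $x_0x_1^*=x_1x_0^*$ in suitable coordinates of weight one. At the pair of vertices, $R$ is the cone over $\pr^1\times\pr^1$ embedded by $\ol(2,1)$. But $V_t$ is a Cartier divisor in $X_1$, so it is Gorenstein with embedding dimension at most $5$. This contradicts Lemma \ref{local}.
\end{prg}

\begin{prg}
We have $-K_P\equiv2w+2w^*-2F$, so adjunction gives $a=-2-c$. Set $n=w^3$ and $n^*=(w^*)^3$. On $P$ the only non-zero monomials of degree five in $w,w^*,F$ are
$$w^3(w^*)^2=2n,\qquad w^2(w^*)^3=2n^*,\qquad w^2(w^*)^2F=4.$$
The discriminant of $X_1\to Y_1^*$ has class $2w^*$, so $K_{X_1}^2\cdot(w^*)^2=6n^*$. Computing the same number on $P$, we find
$$6n^*=(w+w^*+cF)^2(w+w^*+aF)(w^*)^2=6n^*+2n+4(2c+a).$$
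Thus $n=4-2c$. Since $n\leq4$, we get $c\geq0$, and $-K_{X_1}$ is nef. This is false, because $X_1$ contains the exceptional line over a flopping curve of $Y_1$.
\end{prg}
This completes the proof of Prop.~\ref{nodisc}.
\end{proof}

\begin{corollary}\label{P3}
The contraction $f$ has a rational section, and up to flops $Y=\Bl_{p_1,\dotsc,p_r}\pr^3$.
\end{corollary}
\begin{proof}
If $m=1$, then $W^\circ:=f^{-1}(Y^\circ)$ is smooth over $Y^\circ$. If $m=2$, then $\Delta=B$ by Lemma \ref{disc}. Contracting $E_1$ over $Y^\circ$ then gives a smooth $\pr^1$-fibration $W^\circ\to Y^\circ$, and the image $S$ of $E_1$ is a section over $B\cap Y^\circ$.

The generic fiber $Y_\eta$ of $\psi$ is a form of $\pr^1\times\pr^1$ over $\C(t)$. It has a rational point, so it is rational, and $\Br(Y_\eta)=\Br(\C(t))=0$ by Tsen's theorem. Hence $f$ has a rational section $\xi$. Write $-K_{\w X}-2\xi\sim f^*M+kE_1$, the last term being absent for $m=1$. Intersecting with $\ell_C$ shows that $M\cdot C$ is odd, for every flopping curve $C$ on every SQM of $Y$. Now apply Prop.~\ref{parity}.
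\end{proof}

\subsection{Identification of $X$}
From now on $Y=\Bl_{p_1,\dotsc,p_r}\pr^3$, with hyperplane class $H$ and exceptional divisors $G_i$. Since $W^\circ\to Y^\circ$ has a rational section, $W^\circ=\pr(\ma E_{|Y^\circ})$ for a reflexive sheaf $\ma E$ of rank two on $Y$.

\begin{prg}\label{plane}
Let $G_0$ be the transform of the plane through $p_1,p_2,p_3$. It is fixed, so $(G_0,G_0)=-1$, and the plane contains no other $p_i$. It becomes $\pr^2$ after flopping the three lines $\overline{p_ip_j}$ in it, on which it has degree $-1$. The curves $C_{G_0}$ are the conics through $p_1,p_2,p_3$. We have $H\sim G_0+G_1+G_2+G_3$. Suppose that $\tau$ takes the same value $t$ on these four divisors, each in a model where it is a plane. Then Lemma \ref{tau} gives
$$\tau_Y(H)=4t-6.$$
\end{prg}

\begin{prg}\label{eps}
Let $G\cong\pr^2$ be a fixed divisor in some SQM of $Y$. We claim that $W^\circ$ restricts on $G$ to $\pr(\ol\oplus\ol(\epsilon_G))$, with $\epsilon_G\in\{0,1\}$. In cases (1) and (2) of Prop.~\ref{point} this holds with $\epsilon_G=1$ and $\epsilon_G=0$. In cases (3) and (4), a plane $L_i\subset f^*G$ meets exactly one of $E_1$ and $E_2$, since it avoids the nodes of the fibers and $B\cap G$ is connected. Its image is a section with normal bundle $\ol(-1)$ if $L_i\cap E_1=\emptyset$, and $\ol(b-1)$ otherwise. Extensions of line bundles on $\pr^2$ split, so the claim follows. When $m=2$ we number $E_1,E_2$ so that $\epsilon_{G_1}=1$.

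We have $\epsilon_G\equiv c_1(\ma E)\cdot C_G$ modulo $2$, and $c_1(\ma E)$ is odd on the flopping lines $\overline{p_ip_j}$. As $r\geq3$, it follows that $c_1(\ma E)$ is odd on a general line of $\pr^3$, and that $\epsilon_{G_0},\dotsc,\epsilon_{G_r}$ have the same value $\epsilon$.

The groups $H^1(G_i,\ma{E}nd\,\ma E_{|G_i}(n))$ vanish for all $n$. By the theorem on formal functions, near $G_i$ the sheaf $\ma E$ is a twist of $\ol\oplus\ol(\epsilon G_i)$, for $i\geq1$. Let $\ma E_0$ be the reflexive sheaf on $\pr^3$ that agrees with $\ma E$ outside the $p_i$, twisted so that $c_1(\ma E_0)=-1$. It is locally free at the $p_i$. Moreover $W^\circ$ is isomorphic in codimension one to the blow-up of $\pr(\ma E_0)$ along the fibers over the $p_i$ if $\epsilon=0$, and at one point $q_i$ in each of these fibers if $\epsilon=1$.
\end{prg}

\begin{lemma}\label{sheaf}
If $\epsilon=0$, then $\pr(\ma E_0)$ is a smooth divisor of degree $(1,1)$ in $\pr^2\times\pr^3$. If $\epsilon=1$, then $\pr(\ma E_0)=\Bl_{q_0}\pr^4$, and $q_1,\dotsc,q_r$ are not on the exceptional divisor.
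\end{lemma}
\begin{proof}
For a smooth projective surface $A\subset Y^\circ$, the intersection of $(-K_{W^\circ})^3$ with its inverse image is $6K_Y^2\cdot A+2(c_1^2-4c_2)(\ma E_{|A})$. For a fixed plane this is $24+2\epsilon$. We apply the computation in \ref{plane}, with $-K_{\w X}+E_1$ when $m=2$, and get
$$96+2\bigl(1-4c_2(\ma E_0)\bigr)=4(24+2\epsilon)-6.$$
Thus $c_2(\ma E_0)=1-\epsilon$.

Let $\epsilon=0$. On a general conic through $p_1,p_2,p_3$ the sheaf $\ma E_0$ restricts to $\ol(-1)^{\oplus2}$. So for $k\geq0$ every section of $\ma E_0(-k)$ vanishes on the plane of these points, and comes from $\ma E_0(-k-1)$. Hence $H^0(\ma E_0)=0$, and $\ma E_0$ is stable. A stable reflexive sheaf with $c_1=-1$ and $c_2=1$ is the cokernel of a map $\ol(-2)\to\ol(-1)^{\oplus3}$ given by three independent linear forms \cite[Ex.~4.2.3 and \S9]{H}. This is the first statement.

Let $\epsilon=1$. Since $c_2=0$, the sheaf $\ma E_0$ is not stable \cite[\S3]{H}. Let $k\geq0$ be maximal such that $\ma E_0(-k)$ has a non-zero section. Over a general line, $\pr(\ma E_0)$ is then $\F_{2k+1}$.

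Let $\Gamma\subset Y$ be the transform of a general line through $p_i$. The surface $f^{-1}(\Gamma)$ is a general fiber of a contraction $\w X\to\pr^2$, so it is del Pezzo, and so is its image in $W^\circ$. By parity this image is $\F_0$. Hence over the line itself $\pr(\ma E_0)$ is $\F_1$, with $q_i$ outside the negative section. By semicontinuity $k=0$. The zero scheme of a section of $\ma E_0$ is empty or a curve of degree $c_2=0$ \cite[Th.~4.1]{H}. So it is empty, and $\ma E_0\cong\ol\oplus\ol(-1)$.
\end{proof}

\begin{prg}\label{model}
Let $\wi X$ be a normal projective variety, isomorphic to $X$ in codimension one, with $\rho_{\wi X}\geq\rho_X$. Then $\wi X$ is $\Q$-factorial, so it is a SQM of $X$, and $X$ is its Fano model. For $m=1$, Lemma \ref{sheaf} therefore shows that $X$ is of type $\tZ_r$ or $\tW_r$.
\end{prg}

Let now $m=2$, so that $\epsilon=1$. The image $B_0\subset\pr^3$ of $B$ has degree $2b$ and isolated singularities. Let $A\subset\pr^4$ be the closure of the image of $S$.

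\begin{lemma}\label{A}
$A$ is a surface of degree $3b$, with multiplicity $b$ at $q_0,\dotsc,q_r$.
\end{lemma}
\begin{proof}
Over a general plane of $\pr^3$, $W^\circ$ is $\Bl_{q_0}\pr^3$, and $S$ cuts on it a curve $\gamma$ isomorphic to a smooth plane curve of degree $2b$. Let $n$ and $\mu$ be the degrees on $\gamma$ of $\ol_{\pr^4}(1)$ and of the exceptional divisor over $q_0$, so that $n-\mu=2b$. Then $-K_{W^\circ}\cdot\gamma=5n-3\mu=2n+6b$. The normal bundle of $\gamma$ in $\Bl_{q_0}\pr^3$ has degree $2n+4b+2b(2b-3)$. The blow-up formula gives
$$\tau_Y(H)=98-3(2n+6b)+2n+4b+2b(2b-3)=98-4n-20b+4b^2.$$
By \ref{plane} and Prop.~\ref{point}, $\tau_Y(H)$ is $70$ for $b=1$ and $50$ for $b=2$. So $n=3b$ and $\mu=b$.

For $i\geq1$, the negative section of $W^\circ$ over $G_i$ is an exceptional plane. It is disjoint from $S$, since otherwise $\w X$ would contain infinitely many curves of degree $\leq0$. Flipping it gives the blow-up of $q_i$, so $A$ has multiplicity $-G_i^2\cdot B=b$ at $q_i$.
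\end{proof}

\begin{prg}
Let $b=1$. The cubic surface $A$ contains $q_0$ and projects from it onto a quadric, so it is non-degenerate. It is therefore a cubic scroll or a cone over a twisted cubic, and is smooth at the $q_i$. In both cases $\Bl_A\pr^4$ is a $\pr^2$-bundle over $\pr^2$, via the net of quadrics through $A$. In particular the variety in the definition of $\tS_r$ is smooth, and by \ref{model} $X$ is of type $\tS_r$.
\end{prg}

\begin{prg}
Let $b=2$. Choose a coordinate $u$ on $\pr^4$ not vanishing at $q_0$. The surface $A$ is the graph of a rational section $u$ of $\ol_{B_0}(1)$. The polar divisor of $u$ is a curve $\kappa$ of degree $\mu=2$ on the normal quartic $B_0$. As $\omega_{B_0}$ is trivial, there is an exact sequence
$$0\longrightarrow\ol_{B_0}(1)\longrightarrow\ol_{B_0}(\kappa)(1)\longrightarrow\omega_\kappa(1)\longrightarrow0,$$
so $H^0(\omega_\kappa(1))\neq0$. A non-planar Cohen--Macaulay curve of degree two is a pair of skew lines or a double line of negative genus, and for these $H^0(\omega_\kappa(1))=0$. So $\kappa=\{l=q'=0\}$ is a plane conic.

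Write $lu=q$ and $q'u=c$ on $B_0$, with forms $q$ and $c$ of degrees $2$ and $3$ on $\pr^3$. Since $u$ has poles, $l$ divides neither $q$ nor $q'$. Thus the quadric $Q=\{lu=q\}$ is irreducible, and is not a component of the cubic $\{q'u=c\}$. By degree, $A$ is their complete intersection. Hence $\Bl_A\pr^4$ is the blow-up of the cubic $4$-fold
$$N=\{v(lu-q)=q'u-c\}\subset\pr^5$$
at the double point where only $v$ is non-zero. The exceptional divisor is the transform of $Q$.

Near $q_i$ we can write $A=\{z=g(x_1,x_2,x_3)=0\}$, with $g$ of order two. Over $q_i$, the variety $\Bl_A\pr^4$ has the double point $zy=g(x)$, and blowing it up extracts the same divisor as blowing up $q_i$. Let $\wi X$ be the blow-up of these $r+1$ points. It is a local complete intersection, regular in codimension one, and so by \ref{model} it is a SQM of $X$.

If the double point over $q_i$ were on the transform of $Q$, then $Q$ would be a cone with vertex $q_i$. Its general generator would have degree $5-3-2=0$ in $\wi X$, against Lemma \ref{sqm}. So $\wi X$ is the blow-up of $N$ at $r+2$ distinct double points, and $X$ is of type $\tN_r$. This completes the proof of Th.~\ref{tech}.\qed
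\end{prg}

\section{The case $\delta_X=2$}\label{d2}
\begin{proposition}\label{delta2}
Let $X$ be a smooth Fano $4$-fold with $\rho_X\geq6$ and $\delta_X=2$. Then either $X$ is a product of surfaces, or it has a rational contraction as in Th.~\ref{tech}.
\end{proposition}

\begin{proof}
By \cite[Th.~1.3]{C26} (see also \cite[Th.~6.1]{CS}), $X$ has a special rational contraction onto a smooth $3$-fold $Y$, with $m=2$. Call \emph{ruled} the exceptional divisor of an elementary contraction of type $(2,1)$ on a SQM of $Y$. If there is no ruled divisor, Th.~\ref{tech} applies. So we assume that there is one. By Lemma \ref{21} we have $\nu_X=4$, $\rho_X=6$ and $\rho_Y=4$.

\begin{prg}\label{nef}
By Th.~\ref{fixed}$(a)$, the only $E_i$-negative extremal ray of $X$ is spanned by $e_i$. Hence $E_1+E_2$ is nef on $X$. It meets no exceptional line of $\w X$, so $B$ is nef, on every SQM of $Y$.

Let $\gamma\subset Y^\circ$ be a smooth rational curve of degree one, not contained in $B$, with no exceptional line over it. Then $\gamma\cap B=\emptyset$. Indeed, otherwise $f^{-1}(\gamma)$ is a generically smooth conic bundle with a singular fiber. Its minimal resolution has a section $\sigma$ with $\sigma^2<0$, whose degree in $\w X$ is $1+\sigma^2\leq0$.
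\end{prg}

\begin{prg}\label{ruled}
Let $G$ be ruled, $\gamma$ a general contracted curve, and $D=f^*G$. We have $G\neq B$ because $B$ is nef. If $G\subset\Delta$, then $D$ is disjoint from $E_1$, so $\dim\N(D,\w X)\leq3$, against Lemma \ref{cover}. Thus $G\not\subset\Delta$.

The divisor $-K_{\w X}$ is ample on $f^{-1}(\gamma)$, so $(-4K_Y-\Delta)\cdot\gamma>0$, and $\gamma$ has positive degree. Together with Prop.~\ref{point} and Lemma \ref{small}, this shows as in Lemma \ref{disc} that all SQM's of $Y$ are smooth and weak Fano, with small anticanonical map. Moreover $G$ is the exceptional divisor of the blow-up of a smooth curve, and $B\cdot\gamma=0$ by \ref{nef}.

In Lemma \ref{21} the space $\N(D,\wi X)$ has the largest possible dimension, $4$, so it contains $e_1$. Hence $D$ meets $E_1$. Neither contains an exceptional plane, so they meet in $\w X$ too, and $G$ meets $B$. Therefore
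$$\N(G,Y)\cap B^\perp=\R\gamma.$$

Let $C$ be a flopping curve. Flipping $\ell_C$ turns $f^{-1}(C)$ into two exceptional planes, whose lines add up to $\phi$. The divisor $D$ contains neither plane and $D\cdot\phi=0$, so $D$ is disjoint from both. Thus $G$ meets no flopping curve.

Finally, if a fixed prime divisor $G'\neq G$ meets $G$, then $G'\cdot\gamma>0$. Otherwise $G'\cdot\gamma=0$ and $G'$ contains a fiber of $G$. This is impossible if $G'$ is a plane in some model, because its curves have even degree. If $G'$ is ruled with fiber $\gamma'$, we get $\gamma\equiv\gamma'$, which is impossible too.
\end{prg}

\begin{prg}
Suppose that, up to flops, $Y$ has an elementary contraction of fiber type $\pi\colon Y\to T$. Then $T$ is a smooth surface with $\rho_T=3$. A ruled divisor $G$ has $\dim\N(G,Y)=2$, so $G=\pi^{-1}(c)$ for a negative curve $c$. If a negative curve $c'$ meets $c$, then $\pi^{-1}(c')$ contains curves in $G$ on which it is trivial, so it is ruled as well. The negative curves generate $\NE(T)$, so their union is connected. Hence they all give ruled divisors.

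The fibers of these divisors are $B$-trivial and their images span $\N(T)$, so $B$ dominates $T$. The pullback to $X$ of an ample divisor on $T$ is a non-negative combination of the divisors $f^*\pi^*c$, so it is nef by Th.~\ref{fixed}$(a)$. Thus $X\to T$ is a morphism. Since $B$ dominates $T$, the curves in its general fiber span $\N(X/T)$, that is, it is quasi-elementary. A Fano manifold with a quasi-elementary contraction onto a surface with $\rho\geq3$ is the product of the base and a fiber \cite[Th.~1.1]{C08}. So $X$ is a product of surfaces.
\end{prg}

It remains to reach a contradiction when no SQM of $Y$ has an elementary contraction of fiber type. Fix a ruled divisor $G$.

\begin{prg}
We claim that $G$ meets another ruled divisor. Suppose not. A $G$-positive extremal ray then contracts a plane $G'$, and $G\cap G'$ is the negative section $\sigma$ of $G$. In the blow-down $Y'$ we have $\rho_{Y'}=3$ and $\dim\N(G,Y')=1$. So a $G$-positive ray of $Y'$ is not of fiber type. It is not small either, since the flopping curves of $Y'$ are flopping curves of $Y$.

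It therefore gives a third fixed prime divisor $G''\subset Y$ meeting $G$. This is a plane in some model, so again $G\cap G''=\sigma$, and $G''\cdot\sigma<0$. This is absurd, because $\sigma$ moves in $G'$.
\end{prg}

\begin{prg}
Let $G'$ be a ruled divisor meeting $G$, and let $Y\to Z$ be the contraction defined by $B$. By \ref{ruled}, $G+G'$ is nef over $Z$, and both components have images of dimension at most one. By the negativity lemma $Y\to Z$ is not birational. A $B$-positive extremal ray must contract a plane, which is finite over $Z$. So $Z$ is a surface.

After flops, $Y\to Z$ factors through a special contraction $\pi\colon Y\to T$ onto a surface. It is not elementary, so $\rho_T\leq2$. The space $\Nu(Y/T)$ is spanned by $K_Y$ and by the components of reducible inverse images of curves, and these components are ruled. So $\pi$ contracts no flopping curve, and is a conic bundle over a smooth rational surface. There are $3-\rho_T$ curves with reducible inverse image, and they are pairwise disjoint. Hence $T\neq\pr^2$. So $T=\F_n$, and there is one such curve, $\beta$.

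Let $c$ be a general fiber of a ruling of $T$. If $\beta\cdot c>0$, the del Pezzo surface $\pi^{-1}(c)$ contains a $(-1)$-curve dominating $c$. This curve meets $B$, which is the pullback of a nef and big divisor on $T$, and this contradicts \ref{nef}. So $\beta$ is a fiber of every ruling, and $n>0$. The inverse image of the negative section is then a fixed prime divisor that meets the ruled divisors over $\beta$ and is trivial on their fibers. This contradicts \ref{ruled}.
\end{prg}
The proposition is proved.
\end{proof}

\section{The four series}\label{series}
\begin{lemma}\label{family}
For each of the four series and each $r$, the Fano $4$-folds of that type form at most one deformation family. If they exist, the general blow-up $\wi X$ of that kind has a Fano model.
\end{lemma}
\begin{proof}
The normal bundle of an exceptional line has no cohomology. So in a smooth family the exceptional lines of a fiber extend, and can be flipped simultaneously, \'etale locally on the base. As ampleness is an open condition, the fibers having a Fano model form a Zariski open set, and their Fano models vary in smooth families. It remains to see that the blow-ups $\wi X$ have an irreducible parameter space.

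This is clear for $\tW_r$ and $\tZ_r$. For $\tS_r$, the scrolls and the cones are given by an open set of $2\times3$ matrices of linear forms. For $\tN_r$ set $k=r+2$. Lemma \ref{flip}$(c)$ and Kodaira vanishing give $h^0(\wi X,-K)=\chi(\wi X,-K)=55-6k$. So the cubic forms singular at the $k$ points form a space of dimension $56-6k$, the least possible. The parameter space is therefore open in a projective bundle over an open subset of $(\pr^5)^k$.
\end{proof}

The types $\tW_r$ with $r\leq7$, and $\tZ_r$, $\tS_r$, $\tN_r$ with $r\leq4$, are known to exist \cite[Ex.~7.2, Prop.~7.5, 7.11, 7.24]{CS}. We treat the remaining values.

\begin{proposition}\label{scroll}
The types $\tS_5$, $\tS_6$, $\tZ_5$ and $\tZ_6$ exist.
\end{proposition}
\begin{proof}
Let $q_0,\dotsc,q_6$ be general points on a cubic scroll $A$. Let $W$ be the Fano model of $\Bl_{q_0,\dotsc,q_6}\pr^4$, obtained by flipping the lines $\overline{q_iq_j}$ and the rational normal quartic through the points. With $h$ the hyperplane class and $D_i$ the exceptional divisors, set
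$$H_i:=2h-D_i-\sum_jD_j,\qquad H_i':=-K_W-H_i.$$
The projection from $q_i$ is a rational contraction onto a blow-up $Y_i$ of $\pr^3$ at six points, and $H_i$ is the pullback of $-K_{Y_i}/2$. It defines a contraction of $W$ with two kinds of fibers. The first are transforms of lines through $q_i$, on which $H_j$ and $H_j'$ have degree one for $j\neq i$. The second are pairs of exceptional planes, coming from the flopping curves of $Y_i$.

By \cite{AC}, $W$ is the variety of lines on an intersection of two quadrics in $\pr^6$. The sign changes of coordinates preserve each pair $\{H_j,H_j'\}$, and can exchange $H_i$ with $H_i'$. So $H_i'$ is nef, and a curve on which two of the $H_i'$ vanish lies in an exceptional plane $L$. We have $H_k\cdot C_L\in\{0,1\}$ for the seven values of $k$, and $\sum_kH_k$ is divisible by $2$. So $L$ is contracted by some $H_k$.

Let $T_k\in|H_k|$ be the transform of the quadric cone over $A$ with vertex $q_k$. It lies over a smooth quadric on which the six points are general, and this quadric is disjoint from the flopping curves of $Y_k$. Hence $T_k$ is disjoint from the planes contracted by $H_k$. The transform $S$ of $A$ lies in every $T_k$, so it is smooth and meets no exceptional plane.

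Let $X=\Bl_SW$, and let $\w T_k\subset X$ be the transform of $T_k$. Then
$$-K_X\sim H_k'+\w T_k\qquad\text{for all }k.$$
No three of the $\w T_k$ have a common point. Indeed, each flipped plane meets at most two of them. Away from these planes, the net of quadrics through $A$ gives a morphism to $\pr^2$, which sends the $\w T_k$ into general lines.

So if a curve $C\subset X$ has degree $\leq0$, two of the $H_k'$ vanish on it. It is not a fiber of $X\to W$, so its image lies in an exceptional plane. That plane is disjoint from $S$, so $C$ has positive degree, a contradiction. Thus $-K_X$ is strictly nef. It is big because $\sum_kH_k'$ is big, so it is ample by the base point free theorem. This gives $\tS_6$.

The divisor $D_6$ is as in case (3) of Prop.~\ref{point}, so Th.~\ref{fixed}$(b)$ gives $\tS_5$. Finally, for a general member of $\tS_r$, the divisor $E_2=\w T_0$ has a contraction of type $(3,2)$ with fibers of dimension at most one \cite[proof of Prop.~7.24]{CS}. Its target is smooth, and is Fano by Th.~\ref{fixed}$(a)$. It has an elementary rational contraction onto $Y$, with $\epsilon=0$ by \ref{eps}. So it is of type $\tZ_r$.
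\end{proof}

\begin{lemma}\label{Z7}
The type $\tZ_7$ does not exist.
\end{lemma}
\begin{proof}
The divisor of degree $(1,1)$ is the variety of pairs $(\Pi,y)$, where $y\in\Pi$ and $\Pi$ is a plane through a fixed point $y_0\in\pr^3$. Its anticanonical class is $\ol(2,3)$. By Lemma \ref{family} we may take $p_1,\dotsc,p_7$ general.

Choose a general quadric through $y_0,p_1,\dotsc,p_7$, and a line $\lambda$ on it through $y_0$. The quadric contains a smooth rational quartic through $p_1,\dotsc,p_7$ meeting $\lambda$ three times. The lift $y\mapsto(\langle\lambda,y\rangle,y)$ of this quartic has bidegree $(1,4)$. Its transform in the blow-up has degree $2+12-2\cdot7=0$, against Lemma \ref{sqm}.
\end{proof}

\begin{proposition}\label{cubic}
The types $\tN_5$ and $\tN_6$ exist.
\end{proposition}
\begin{proof}
Let $P$ be the blow-up of $\pr^5$ at $k\in\{7,8\}$ general points, and let $\Lambda$ be the linear system of cubics singular at them, so that $-K_P\sim2\Lambda$. We use the following known description of the anticanonical model $\ma M$ of $P$ \cite{Ba,Mu,Ku}; see also \cite{AFKM}.

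The variety $\ma M$ has isolated singularities. It is obtained from $P$ by flipping the lines through two of the points (and the rational normal quintic if $k=8$), and then contracting finitely many planes. For $k=7$ it is the symmetric GIT quotient of $(\pr^1)^8$ by $\mathrm{SL}_2$, and $\Lambda$ gives its embedding in $\pr^{13}$. For $k=8$ it is the moduli space of rank two parabolic bundles on $\pr^1$, with eight points and weights $1/2$. In this case $\Lambda$ gives Kumar's morphism $\ma M\to|2\Theta|=\pr^7$, which factors through the moduli space of rank two bundles on the associated hyperelliptic curve of genus $3$.

In both cases $\Lambda$ is ample and base point free on $\ma M$. So its general member $X$ is smooth, and is Fano by adjunction. It is isomorphic in codimension one to the corresponding member on $P$, which is the blow-up of a cubic at $k$ double points. The Picard number of $X$ is $k+1$ by the Lefschetz theorem for class groups \cite{RS}, and we conclude by \ref{model}.
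\end{proof}

\begin{remark}\label{correction}
In \cite[Th.~1.11$(ii)$ and Prop.~7.11]{CS} the sextic K3 case is stated not to occur for $\rho_X\geq8$. This comes from the last lemma of \cite[\S5]{CS}, where the cubic cutting out $A$ on $Q$ is taken to be singular at all the double points of $A$. In general it is only tangent to $Q$ there. Adding a linear multiple of the equation of $Q$ makes it singular at five of the points, but not necessarily at more. None of the results that we use from \cite{CS} depends on this step.
\end{remark}

\begin{proof}[Proof of Th.~\ref{main}]
Let $X$ have a rational contraction onto a $3$-fold. We have $\delta_X\leq3$ by \cite{C12}. If $\delta_X\leq1$ we apply Th.~\ref{base} to a special contraction, which has $\rho_Y\geq\rho_X-2\geq4$. If $\delta_X=2$ we apply Prop.~\ref{delta2} and Th.~\ref{tech}. In both cases $X$ belongs to one of the four series. The bound $\rho_X\leq9$ of Th.~\ref{old} and Lemma \ref{Z7} leave the $15$ types in the statement.

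These types exist by the results above, and each is one family by Lemma \ref{family}. They are not products of surfaces, because they contain exceptional planes. A rational contraction onto $\pr^3$ is given by the projection to the second factor for $\tZ_r$, from a blown-up point for $\tW_r$ and $\tS_r$, and from the line through two double points for $\tN_r$. If $\delta_X=3$, a contraction onto a $3$-fold exists by \cite[Th.~1.4]{CRS}.

The invariants in Table \ref{tab} are in \cite[\S7]{CS} for the known types. For the others they follow from the constructions above, by Lemma \ref{flip} and the blow-up formulas in \cite[Lemma 2.4 and \S7.5]{CS}.
\end{proof}

\end{document}
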